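\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\li}{\operatorname{li}}
\newcommand{\term}[1]{\textbf{\textup{#1}}}

\title[Class Numbers and Class Groups of Orders]{Every Positive Integer is the Class Number of an Order in an Algebraic Number Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Factorization in an order of a number field is largely controlled by its class group, so one would like to know which groups and which class numbers occur. This paper shows that every positive integer is the class number of infinitely many orders in the single field $\bQ(\zeta_{32})$. It also solves the inverse class group problem for orders up to an elementary $2$-group: for every finite abelian group $G$ and every sufficiently large $s$, infinitely many orders in $\bQ(\cos(2\pi/17))$ have class group $G\oplus(\bZ/2\bZ)^s$. No finite collection of number fields can dispense with the extra summand. In addition, each of these two fields contains infinitely many orders $R$ for which both $R$ and $R[[x]]$ are half-factorial. All of the results are unconditional.
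\end{abstract}

\maketitle

\section{Introduction}

Since the theorem of Carlitz \cite{carlitz} that a ring of algebraic integers is a half-factorial domain (HFD) exactly when its class number is at most two, questions about factorization in number rings have been answered in terms of the class group. Such answers leave a basic problem behind, namely to say which class groups actually arise. Every abelian group is the class group of a Dedekind domain \cite{claborn}, every finite abelian group is the class group of a ring of $S$-integers \cite{perret}, and every finite abelian $\ell$-group is the $\ell$-part of the class group of a number field \cite{yahagi}. The first two results leave the class of rings that are finite over $\bZ$, and the third does not control the rest of the class group. For full rings of integers, it is not even known whether every positive integer is a class number.

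Non-maximal orders offer more room, since the field can be held fixed while the conductor varies. The difficulty then lies in controlling the units modulo the conductor. This is a problem of the same kind as Artin's primitive root conjecture, and such problems are usually treated under the Generalized Riemann Hypothesis (GRH), as in \cite{lenstra}.

The same difficulty governs half-factorial orders. These were characterized in \cite{halter-koch} for quadratic fields and in \cite{rago} in general, and Coykendall and Moles \cite{CM} proved that a half-factorial order with radical conductor has a half-factorial power series ring. Each of these results involves a condition on units which is hard to verify for infinitely many conductors. Coykendall \cite{coykendall} conjectured that $\bQ(\sqrt2)$ contains infinitely many half-factorial orders. Pollack \cite{pollack} proved this under GRH, and showed unconditionally that some unspecified member of a finite list of real quadratic fields contains infinitely many.

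Our starting point is the sieve approach to Artin's conjecture of Gupta and Murty \cite{GM} and Heath-Brown \cite{HB}, which was applied to units in \cite{narkiewicz}, \cite{HM}, and \cite{pollack}. (The recent preprint \cite{openai} on primitive roots for integer bases is not used here.) This method removes unwanted large primes from a class number. It does not prescribe what happens at the primes which are supposed to remain, and it does not address the fact that each new prime in the conductor brings a factor of $2$. Most of our work is devoted to these two issues. To the best of our knowledge, the realization theorems below had not previously been obtained unconditionally, even with the field allowed to vary. The paper is arranged as follows.

In the second section, we introduce the orders of prime index from which our examples are assembled, and we collect the facts from sieve theory that are needed.

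In the third section, we determine the class numbers of the orders in $\bQ(\zeta_{2^k})$ for $k\geq5$: they are exactly the multiples of the class number of the field (Theorem \ref{class numbers}). In particular, every positive integer is the class number of infinitely many orders in $\bQ(\zeta_{32})$. The primes of the conductor are chosen one at a time, each correcting the error left by its predecessors, and a root of unity absorbs the final factor of $2$.

In the fourth section, we turn to the structure of the group. We prove that for every finite abelian group $G$ and all large $s$, the group $G\oplus(\bZ/2\bZ)^s$ is the class group of infinitely many orders in $\bQ(\cos(2\pi/17))$ (Theorem \ref{class groups}). Many groups, including all finite abelian $2$-groups and all cyclic groups of squarefree order, are realized with no extra summand.

In the fifth section, we show that both of these fields contain infinitely many half-factorial orders. This establishes the analogue of Coykendall's conjecture for two explicit fields, though not the conjecture itself.

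In the sixth section, we show that an extra $2$-group is unavoidable in any fixed field. We do not prove that every finite abelian group is the class group of an order. We show instead that this statement would imply the existence of infinitely many number fields whose class number is a power of $3$.

\section{Elementary Orders}

Throughout, $K$ is a number field with ring of integers $\cO$ and unit group $U=U(\cO)$. The class group $\Cl(R)$ of an order $R$ is its group of invertible fractional ideals modulo principal ideals. The letters $p$ and $\ell$ denote rational primes, $C_n$ is a cyclic group of order $n$, and $\rk_\ell$ denotes the $\ell$-rank of a finite abelian group.

Given an order $R$ in $K$ and a nonzero $\cO$-ideal $I\subseteq R$, we write
$$T(R):=U(\cO/I)/U(R/I)\cong\prod_p U(\cO\otimes\bZ_p)/U(R\otimes\bZ_p).$$
This finite group does not depend on $I$. If $R_1$ and $R_2$ have relatively prime indices in $\cO$, then $T(R_1\cap R_2)=T(R_1)\times T(R_2)$. We let $Q(R)$ denote the cokernel of the natural map $U\to T(R)$.

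\begin{lemma}\label{exact}
\cite[Chapter I, \S12]{neukirch} For every order $R$ in $K$, there is an exact sequence
$$1\to Q(R)\to\Cl(R)\to\Cl(\cO)\to1.$$
\end{lemma}

Our orders will be intersections of orders for which $T(R)$ is cyclic. They come in two kinds.

\begin{definition}\label{elementary}
Let $M$ be an even integer with $K\subseteq\bQ(\zeta_M)$, and let $a$ be relatively prime to $M$. Let $P$ be a prime of $\cO$ lying over a prime $p\equiv a\pmod M$.
\begin{enumerate}
\item The progression $a$ modulo $M$ has \term{degree two} if $\zeta_M\mapsto\zeta_M^a$ induces an automorphism $\psi$ of $K$ of order two. In this case we set $\varepsilon=1$ and $R_P=\bZ+P$.
\item The progression is \term{split} if $\zeta_M\mapsto\zeta_M^a$ induces the identity on $K$. In this case we fix an automorphism $\psi\neq1$ of $K$ and set $\varepsilon=-1$ and $R_P=\bZ+P\cdot\psi^{-1}(P)$.
\end{enumerate}
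We call $R_P$ an \term{elementary order}. A progression of either kind is \term{admissible} if every prime dividing $M$ divides $M/d$, where $d=\gcd(a+\varepsilon,M)$.
\end{definition}

The order $R_P$ has index $p$, and $T_P:=T(R_P)$ is cyclic of order $p+\varepsilon$. Moreover, there is an embedding $T_P\to U(\cO/P)$ which sends the image of a unit $u$ to $u/\psi(u)$ modulo $P$. In the first case $T_P=\bF_{p^2}^\times/\bF_p^\times$, and the embedding is $t\mapsto t^{1-p}$. In the second case $T_P$ is the quotient of $\bF_p^\times\times\bF_p^\times$ by the diagonal, and the embedding takes the ratio of the coordinates.

If the progression is admissible, then $p+\varepsilon=db$ with $b$ relatively prime to $M$. Thus $T_P$ is the product of a cyclic group $A_P$ of order $d$, which we can prescribe, and a cyclic group of order $b$, which we would like the units to remove.

\begin{definition}
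A prime $p$ in an admissible progression is \term{$z$-primitive} if $b=(p+\varepsilon)/d$ has no prime factor less than $z$ and, for every $P$ over $p$, the index of the image of $U$ in $T_P$ is relatively prime to $b$.
\end{definition}

To produce such primes we need two standard tools. The first is the counting argument of \cite{matthews} and \cite{GM}, whose short proof we recall.

\begin{lemma}\label{counting}
Let $\Gamma\subseteq U$ be a subgroup of rank at least $r\geq1$. For $y\geq1$, there are $O(y^{1+1/r})$ primes $P$ of $\cO$ such that the image of $\Gamma$ in $U(\cO/P)$ has order at most $y$.
\end{lemma}
\begin{proof}
Choose multiplicatively independent $u_1,\dots,u_r\in\Gamma$. By the pigeonhole principle, any such $P$ divides $u_1^{e_1}\cdots u_r^{e_r}-1$ for some integers $|e_i|\leq y^{1/r}$, not all zero. There are $O(y)$ of these nonzero algebraic integers. Each has norm at most $\exp(O(y^{1/r}))$ in absolute value, and hence has $O(y^{1/r})$ prime divisors.
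\end{proof}

The second is the linear sieve. For even $M$, Mertens' theorem allows us to define $c_M>0$ by
$$\prod_{\ell<z,\ \ell\nmid M}\Bigl(1-\frac1{\ell-1}\Bigr)\sim\frac{c_M}{2e^\gamma\log z}\qquad(z\to\infty).$$

\begin{lemma}\label{sieve}
\cite[Theorem 11.13 and \S12.1]{FI} Fix an even integer $M$, a sign $\varepsilon$, positive numbers $\alpha,\delta,\theta$, and a set $\mathcal P$ of primes such that
$$\sum_{\substack{q\leq X^\alpha\\ \gcd(q,M)=1}}\Bigl|\#\{p\in\mathcal P: p\leq X,\ q\mid p+\varepsilon\}-\frac{\delta\li X}{\varphi(q)}\Bigr|\ll\frac X{(\log X)^3}.$$
Let $S$ be the number of $p\in\mathcal P$ with $p\leq X$ such that $p+\varepsilon$ has no prime factor $\ell<X^\theta$ with $\ell\nmid M$. Then, as $X\to\infty$:
\begin{enumerate}
\item if $\alpha/\theta\leq3$, then $S\leq\bigl(\frac1\alpha+o(1)\bigr)\delta c_MX/(\log X)^2$;
\item if $2<\alpha/\theta\leq4$, then $S\geq\bigl(\frac1\alpha\log(\frac\alpha\theta-1)+o(1)\bigr)\delta c_MX/(\log X)^2$.
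\end{enumerate}
\end{lemma}

Here we have inserted the values $2e^\gamma/s$ and $2e^\gamma\log(s-1)/s$ of the upper and lower sieve functions at $s=\alpha/\theta$. When $\alpha<\theta$, the first bound follows by sifting only up to $X^\alpha$. The explicit constants will matter in the fourth section.

\begin{theorem}\label{primitive primes}
Fix an admissible progression, and suppose that $\Gamma=\{u/\psi(u):u\in U\}$ has rank at least $r\geq4$. Let $\max\{\frac1{r+1},\frac18\}<\theta<\frac14$. Then the number of $X^\theta$-primitive primes $p\leq X$ in the progression is at least
$$\Bigl(2\log\Bigl(\frac1{2\theta}-1\Bigr)+o(1)\Bigr)\frac{c_M}{\varphi(M)}\frac X{(\log X)^2}.$$
In particular, the progression contains infinitely many $z$-primitive primes for every $z$.
\end{theorem}
\begin{proof}
By the Bombieri--Vinogradov theorem, the primes in the progression satisfy the hypothesis of Lemma \ref{sieve} with $\delta=1/\varphi(M)$ and any $\alpha<\frac12$. Letting $\alpha$ tend to $\frac12$, we obtain the stated lower bound for the number of $p\leq X$ such that $b$ has no prime factor below $X^\theta$.

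If such a prime is not $X^\theta$-primitive, then for some $P$ over $p$ the image of $U$ has index at least $X^\theta$ in $T_P$. The image of $\Gamma$ modulo $P$ then has order at most $2X^{1-\theta}$. By Lemma \ref{counting}, this happens for $O(X^{(1-\theta)(1+1/r)})$ primes. The exponent is less than $1$ because $\theta>\frac1{r+1}$, so these primes may be discarded.
\end{proof}

We will use several progressions at once.

\begin{definition}
Let $P_1,\dots,P_t$ lie over primes $p_1<\dots<p_t$ taken from admissible progressions with parameters $d_1,\dots,d_t$. The sequence is \term{separated} if each $p_j$ is $z_j$-primitive for some $z_j$ which exceeds every prime factor of $d_1\cdots d_t$ and exceeds $p_i+1$ for all $i<j$.
\end{definition}

In each of our constructions, the prime factors of the $d_j$ belong to a finite set known in advance. Theorem \ref{primitive primes} therefore allows us to build a separated sequence one term at a time, choosing the next progression after the earlier terms are known. Once $p_j$ has been found, any prime over it may serve as $P_j$.

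\begin{lemma}\label{separated}
If $P_1,\dots,P_t$ is separated and $R=R_{P_1}\cap\dots\cap R_{P_t}$, then $Q(R)$ is isomorphic to the cokernel of $U\to A_{P_1}\times\dots\times A_{P_t}$.
\end{lemma}
\begin{proof}
Write $|T_{P_j}|=d_jb_j$. The $b_j$ are relatively prime to each other and to $d_1\cdots d_t$. If $\ell\mid b_j$, then the $\ell$-part of $T(R)$ is that of $T_{P_j}$, and $U$ maps onto it. The remaining primary parts of $T(R)$ make up $\prod A_{P_j}$.
\end{proof}

The last lemma of this section controls the prime $2$. For a prime $P$ of odd norm and residue degree two, let $\chi_P:U\to\bF_2$ be the quadratic residue character modulo $P$, written additively. Every element of $\bF_p^\times$ is a square in $\bF_{p^2}$, so $\chi_P$ is the map $U\to T_P/T_P^2$.

\begin{lemma}\label{characters}
Let $K$ be an abelian field containing a cyclic field $F$ of degree $2r$, where $r$ is a power of $2$. Let $\sigma$ generate $\Gal(F/\bQ)$, let $\xi$ be a unit of $F$ with $N_{F/\bQ}(\xi)=-1$, and put $\eta=\prod_{i=0}^{r-1}\sigma^i(\xi)$. Let $p$ be an odd unramified prime with residue degree two in both $F$ and $K$.
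\begin{enumerate}
\item For $P$ over $p$, we have $\chi_P(\eta)=1$ if and only if $p\equiv3\pmod4$.
\item If $p\equiv3\pmod 4$, then the characters $\chi_P$ with $P$ over $p$ span a space of dimension at least $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Frobenius automorphism of $p$ in $F$ is $\tau=\sigma^r$. For a unit $u$ of $F$, we have $u^{(p^2-1)/2}\equiv(u\tau(u))^{(p-1)/2}\pmod P$. Since $\eta\tau(\eta)=N_{F/\bQ}(\xi)=-1$, the first statement follows.

The same congruence shows that $\chi_P(\sigma^i(\xi))$ depends only on $i$ modulo $r$. Define
$$f_P=\sum_{i=0}^{r-1}\chi_P(\sigma^i(\xi))\,y^i\in\bF_2[y]/(y^r-1).$$
If $p\equiv3\pmod4$, then $f_P(1)=1$. As $y^r-1=(y-1)^r$, this makes $f_P$ a unit. Replacing $P$ by its conjugates replaces $f_P$ by each of $f_P,yf_P,\dots,y^{r-1}f_P$, and these are linearly independent.
\end{proof}

\section{Results for Class Numbers}

Theorem \ref{primitive primes} lets us choose the order of $A_P$, but it says nothing about the map $U\to A_P$. The following lemma shows that the order of the cokernel can be prescribed without this information, as long as each modulus is allowed to depend on the earlier maps.

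\begin{lemma}\label{adaptive}
Let $\Lambda\cong\bZ^r$, and let $\phi_j:\Lambda\to C_{m_j}$ be homomorphisms for $1\leq j\leq r+1$. Put $\Lambda_0=\Lambda$ and $\Lambda_j=\Lambda_{j-1}\cap\ker\phi_j$, and suppose that
$$m_{j+1}=[\Lambda_{j-1}:\Lambda_j]\qquad(1\leq j\leq r).$$
Then the cokernel of $(\phi_1,\dots,\phi_{r+1}):\Lambda\to\prod C_{m_j}$ has order $m_1$.
\end{lemma}
\begin{proof}
Since $\Lambda_{j-1}/\Lambda_j$ embeds in $C_{m_j}$, we have $m_{j+1}\mid m_j$. We claim that for $0\leq j\leq r$ there is a subgroup $B_j\subseteq\Lambda_j$, generated by $r-j$ elements, such that $\Lambda_j\subseteq B_j+m_{j+1}\Lambda$. For $j=0$ we take $B_0=\Lambda$.

Suppose that $B_{j-1}$ has been found. Because $\phi_j$ vanishes on $m_j\Lambda$, the group $\phi_j(B_{j-1})=\phi_j(\Lambda_{j-1})$ is cyclic of order $m_{j+1}$. By the Euclidean algorithm, $B_{j-1}$ has generators $y_0,\dots,y_{r-j}$ with $\phi_j(y_i)=0$ for $i\geq1$. Then $\phi_j(y_0)$ has order $m_{j+1}$. Let $B_j$ be generated by $y_1,\dots,y_{r-j}$. Any $y\in\Lambda_j$ can be written as $\sum c_iy_i+m_jy'$ with $y'\in\Lambda$, and applying $\phi_j$ gives $m_{j+1}\mid c_0$. Hence $y\in B_j+m_{j+1}\Lambda$, which proves the claim.

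Taking $j=r$, we get $\Lambda_r\subseteq m_{r+1}\Lambda\subseteq\ker\phi_{r+1}$. The image of $\Lambda$ therefore has order $[\Lambda:\Lambda_r]=m_2\cdots m_{r+1}$, inside a group of order $m_1m_2\cdots m_{r+1}$.
\end{proof}

This lemma calls for $r+1$ elementary orders. Each of them contributes a cyclic group of even order, and a lattice of rank $r$ can remove only $r$ of these. We will work in a field where a root of unity removes the last one. In such a field, powers of $2$ can afterward be restored one at a time.

\begin{lemma}\label{powers of two}
Let $K=\bQ(\zeta_{2^k})$ with $k\geq3$, and let $R$ be an order of odd index in $\cO$. For each $e\geq0$, there is an order $S$ of $2$-power index with $|Q(R\cap S)|=2^e|Q(R)|$.
\end{lemma}
\begin{proof}
Let $n=2^{k-1}$ and let $J$ be the prime of $\cO$ over $2$, so that $J^n=2\cO$ and $\cO/J=\bF_2$. We form a chain of orders $\cO=S_0\supset S_1\supset\cdots$, each of index two in the one before. It begins with the orders $\bZ+J^i$ for $1\leq i\leq n$. It continues through all of the orders $\bZ+2^i\cO$, which is possible because, for $i\geq1$, every additive group between $\bZ+2^{i+1}\cO$ and $\bZ+2^i\cO$ is a ring.

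In any subring of $\cO/2^i\cO$, exactly half of the elements are units. Thus $|T(S_j)|=2^j$, and so $|Q(R\cap S_{j+1})|/|Q(R\cap S_j)|\in\{1,2\}$. It remains to show that these cokernels have unbounded order.

Every $u\in U$ satisfies $u^n\equiv1\pmod{2\cO}$, and hence $u^{n2^i}\equiv1\pmod{2^i\cO}$. Since $U$ is generated by $n/2$ elements, its image in $T(\bZ+2^i\cO)$ has order at most $(n2^i)^{n/2}$, while $|T(\bZ+2^i\cO)|=2^{(n-1)i}$. Therefore $|Q(S_j)|$ is unbounded, and $Q(R\cap S_j)$ maps onto $Q(S_j)$.
\end{proof}

\begin{theorem}\label{class numbers}
Let $K=\bQ(\zeta_{2^k})$ with $k\geq5$. The class numbers of the orders in $K$ are exactly the positive multiples of $|\Cl(\cO)|$, and each is attained by infinitely many orders.
\end{theorem}
\begin{proof}
By Lemmas \ref{exact} and \ref{powers of two}, it suffices to find, for each odd $h$, orders $R$ of arbitrarily large odd index with $|Q(R)|=h$.

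Write $\zeta=\zeta_{2^k}$, $F=\bQ(\zeta+\zeta^{-1})$, and $F'=\bQ(\zeta^2+\zeta^{-2})$. Then $F$ is cyclic of degree $2r$ and $F'$ has degree $r$, where $r=2^{k-3}\geq4$. The element $\xi=1+\zeta+\zeta^{-1}$ satisfies $N_{F/F'}(\xi)=-(1+\zeta^2+\zeta^{-2})$. Descending the tower to $1+\sqrt2$ shows that $N_{F/\bQ}(\xi)=-1$. Let $\eta$ be as in Lemma \ref{characters}.

Let $U'$ be the unit group of $F'$. The group $U/U'$ has rank $(2r-1)-(r-1)=r$. If a positive power of $u\in U$ lies in $U'$, then the conjugates of $u$ over $F'$ differ from $u$ by roots of unity in $K$, and so $u^{2^k}\in U'$. Consequently, every homomorphism from $U/U'$ to a group of odd order factors through its torsion-free quotient $\Lambda\cong\bZ^r$.

For odd $m$, consider the following two progressions modulo $M=2^km^2$:
\begin{align*}
\mathrm I(m)&:\quad a\equiv2^{k-1}-1\pmod{2^k},\qquad a\equiv m-1\pmod{m^2},\\
\mathrm{II}(m)&:\quad a\equiv2^{k-1}+1\pmod{2^k},\qquad a\equiv m-1\pmod{m^2}.
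\end{align*}
Both are admissible of degree two, with $d=2^{k-1}m$ and $d=2m$ respectively. In both cases $\psi$ restricts to the nontrivial automorphism of $F/F'$. The units of $F$ alone therefore give a group of quotients $u/\psi(u)$ of rank $r$, and Theorem \ref{primitive primes} applies. A prime $p$ in either progression splits completely in $F'$, so $U'$ has trivial image in $T_P$. The odd part of $U\to A_P$ is thus given by a homomorphism $\Lambda\to C_m$.

For such $p$, the exact power of $2$ dividing $p^2-1$ is $2^k$. Since $\zeta$ has order $2^k$ modulo $P$, it follows that $\chi_P(\zeta)=1$. By Lemma \ref{characters},
\begin{equation}\label{sign}
\chi_P(\zeta\eta)=\begin{cases}0&\text{if $p$ lies in $\mathrm I(m)$},\\ 1&\text{if $p$ lies in $\mathrm{II}(m)$}.\end{cases}
\end{equation}

We now construct a separated sequence $P_1,\dots,P_{r+1}$, beginning with $m_1=h$. For $1\leq j\leq r$, choose $p_j$ in $\mathrm I(m_j)$. By Lemma \ref{characters}, we can choose $P_j$ over $p_j$ so that $\chi_{P_j}$ is outside the span of $\chi_{P_1},\dots,\chi_{P_{j-1}}$. Let $\phi_j:\Lambda\to C_{m_j}$ be the resulting homomorphism, and define $m_{j+1}$, a divisor of $h$, as in Lemma \ref{adaptive}. Finally, choose $p_{r+1}$ in $\mathrm{II}(m_{r+1})$ and any $P_{r+1}$ over it. Let $R=\bigcap R_{P_j}$.

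By \eqref{sign}, all $r+1$ characters $\chi_{P_j}$ are linearly independent. Hence $U$ maps onto $\prod A_{P_j}/A_{P_j}^2$, and Lemma \ref{separated} shows that $Q(R)$ has odd order. By Lemma \ref{adaptive}, this order is $m_1=h$. The index of $R$ is $p_1\cdots p_{r+1}$, which is odd and can be made as large as we wish.
\end{proof}

The field $\bQ(\zeta_{32})$ has class number one \cite[Theorem 11.1]{washington}, so we obtain the statement in the title.

\begin{corollary}\label{every integer}
Every positive integer is the class number of infinitely many orders in $\bQ(\zeta_{32})$.
\end{corollary}

\section{Results for Class Groups}

The construction above cannot distinguish $C_{\ell^2}$ from $C_\ell\oplus C_\ell$. For groups of squarefree exponent this ambiguity disappears, and the same method determines the group.

\begin{theorem}\label{squarefree}
Let $G$ be a finite abelian group of squarefree exponent such that $\rk_\ell G\leq\rk_2G+1$ for every prime $\ell$. Then infinitely many orders in $\bQ(\zeta_{32})$ have class group isomorphic to $G$.
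\end{theorem}
\begin{proof}
We keep the notation of the proof of Theorem \ref{class numbers}, with $r=4$, and put $s=\rk_2G$. Build a separated sequence of length $s+5$, taking $p_j$ in $\mathrm I(m_j)$ for $j\leq4$ and in $\mathrm{II}(m_j)$ afterward. As before, arrange that the first five characters $\chi_{P_j}$ are independent. This time, let $m_j$ be the product of the odd primes $\ell$ for which the cokernel obtained from $P_1,\dots,P_{j-1}$ has $\ell$-rank less than $\rk_\ell G$.

If an odd prime $\ell$ has been used $i$ times, the $\ell$-part of the cokernel is the cokernel of a map $\bZ^4\to C_\ell^i$. Its rank is at least $i-4$, and each use raises it by $0$ or $1$. Since $\rk_\ell G\leq s+1$, the rank reaches $\rk_\ell G$ within $s+5$ steps and then stays there.

The units map onto the $2$-part of $A_{P_1}\times\dots\times A_{P_5}$, so the $2$-part of the cokernel is a quotient of $C_2^s$. If necessary, append further primes from $\mathrm{II}(1)$. The $2$-part remains elementary, and its rank grows without bound in steps of at most one. We stop when this rank is $s$. Lemmas \ref{exact} and \ref{separated} now give an order with class group $G$, and $p_1$ can be taken arbitrarily large.
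\end{proof}

For an arbitrary group we do need information about the maps $U\to A_P$. The natural approach would be to sift the primes in a prescribed Frobenius class of a Kummer extension. However, the level of distribution given by the following theorem of Murty and Murty decreases with the degree, and it soon becomes too small for a lower bound sieve to reach the range we require. We will use it only for an upper bound on the primes to be avoided.

\begin{lemma}\label{murty}
\cite{MM} Let $L/\bQ$ be a finite Galois extension with group $\mathcal G$, let $C\subseteq\mathcal G$ be a conjugacy class, and let $H$ be an abelian subgroup meeting $C$. Let $\pi_C(X;q,a)$ count the primes $p\leq X$ with Frobenius class $C$ and $p\equiv a\pmod q$. If $\alpha<1/\max\{2,[\mathcal G:H]-2\}$, then for every $B>0$,
$$\sum_{\substack{q\leq X^\alpha\\ L\cap\bQ(\zeta_q)=\bQ}}\ \max_{\gcd(a,q)=1}\Bigl|\pi_C(X;q,a)-\frac{|C|}{|\mathcal G|}\frac{\li X}{\varphi(q)}\Bigr|\ll\frac X{(\log X)^B}.$$
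\end{lemma}

For the rest of this section, let $K=\bQ(\cos(2\pi/17))$. This is a real cyclic field of degree $8$ with class number one \cite[Theorems 4.10 and 11.1]{washington}, and $U\cong\{\pm1\}\times\bZ^7$. Fix a generator $\sigma$ of its Galois group.

For an odd prime $\ell$ and $j\geq1$, let $\mathrm S(\ell^j)$ be the progression given by
$$a\equiv3\pmod4,\qquad a\equiv1+\ell^j\pmod{\ell^{j+1}},\qquad a\equiv-1\pmod{17},$$
where the last condition is omitted if $\ell=17$. It is split and admissible, with $d=2\ell^j$. We take $\psi=\sigma$, so that the group of quotients $u/\psi(u)$ has rank $7$.

\begin{theorem}\label{nonresidue}
Let $\ell$ be an odd prime, let $j\geq1$, and let $u\in U\setminus U^\ell$. For every $z$, there are infinitely many $z$-primitive primes $p$ in $\mathrm S(\ell^j)$ such that, for some $P$ over $p$, the image of $u$ in $T_P$ is not an $\ell$th power.
\end{theorem}
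\begin{proof}
Put $w=u/\sigma(u)$. If $w\in U^\ell$, then all conjugates of $u$ agree modulo $U^\ell$. In that case $u^8\in N_{K/\bQ}(u)U^\ell=U^\ell$, which is impossible since $\ell$ is odd. Thus $w$ generates a nonzero Galois submodule of $U/U^\ell$. Let $W$ be an irreducible submodule of it.

Call a prime $p$ in $\mathrm S(\ell^j)$ \emph{bad} if every element of $W$ is an $\ell$th power modulo every prime over $p$. If $p$ is not bad, then some conjugate of $w$ is not an $\ell$th power modulo some prime over $p$. After conjugating that prime, we find $P$ over $p$ modulo which $w$ itself is not an $\ell$th power. Under the isomorphism $T_P\cong U(\cO/P)$, this is the desired conclusion. We must therefore show that the bad primes do not exhaust those supplied by Theorem \ref{primitive primes}.

Let $M$ be the modulus of the progression. Let $L_0$ be obtained from $K(\zeta_\ell)$ by adjoining $\ell$th roots of units representing $W$, and let $L=L_0(\zeta_M)$. Both fields are Galois over $\bQ$ and unramified at the primes not dividing $M$. Write $\mathcal G=\Gal(L/\bQ)$ and $N=\Gal(L/\bQ(\zeta_M))$.

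If $v\in U\setminus U^\ell$, then the real $\ell$th root of $v$ generates an extension of $K$ of degree $\ell$ which is not normal. Hence $v$ is not an $\ell$th power in the abelian field $\bQ(\zeta_M)$. Kummer theory now gives an isomorphism of $\mathcal G$-modules $N\cong\Hom(W,\mu_\ell)$. In particular, $N$ is irreducible, $|\mathcal G|=\varphi(M)|W|$, and complex conjugation acts on $N$ by inversion.

Let $H$ be the centralizer of $N$ in $\mathcal G$. The abelian group $\mathcal G/H$ acts faithfully on $N$. The fixed points of any of its elements form a submodule, so it acts freely on $N\setminus\{1\}$. Therefore
$$[\mathcal G:H]\leq|W|-1.$$
We claim that $H$ is abelian. For $h_1,h_2\in H$, the commutator $[h_1,h_2]$ lies in $N$ and depends only on the cosets $h_1N$ and $h_2N$. Since $\mathcal G/N$ is abelian, conjugation does not change these cosets, so the commutator is fixed by $\mathcal G$. But complex conjugation inverts it and $N$ has odd order. The commutator is thus trivial, as claimed.

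A bad prime splits completely in $L_0$, and its residue modulo $M$ is fixed. All bad primes therefore have the same Frobenius element $g\in\mathcal G$ (if there are no bad primes, we are done). This element is central, because it is trivial on $L_0$ and $\mathcal G$ embeds in $\Gal(L_0/\bQ)\times U(\bZ/M\bZ)$. In particular, $g\in H$.

Apply Lemma \ref{murty} with $C=\{g\}$. We have $|W|\geq3$, and $L\cap\bQ(\zeta_q)=\bQ$ whenever $\gcd(q,M)=1$. The primes with Frobenius $g$ thus satisfy the hypothesis of Lemma \ref{sieve} with
$$\alpha=\frac1{|W|},\qquad\delta=\frac1{\varphi(M)|W|}.$$
Take $\theta=\frac16$, so that $\alpha/\theta\leq2$. In the upper bound of Lemma \ref{sieve}, the two occurrences of $|W|$ cancel. The number of bad $X^{1/6}$-primitive primes up to $X$ is therefore at most
$$(1+o(1))\frac{c_M}{\varphi(M)}\frac X{(\log X)^2}.$$
By Theorem \ref{primitive primes} with $r=7$, the total number of $X^{1/6}$-primitive primes up to $X$ in the progression is at least
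$$(2\log2+o(1))\frac{c_M}{\varphi(M)}\frac X{(\log X)^2}.$$
Since $2\log2>1$, the theorem follows.
\end{proof}

We can now realize an arbitrary group. For each prime $\ell$, a first batch of elementary orders uses up the units without adding anything to the $\ell$-part of the class group. Each later elementary order then contributes exactly the cyclic $\ell$-group that we prescribe.

\begin{theorem}\label{class groups}
Let $G$ be a finite abelian group, written as a direct sum of nontrivial cyclic groups of prime power order, and let $t$ be the number of summands of odd order. For every $s\geq8t$, there are infinitely many orders $R$ in $\bQ(\cos(2\pi/17))$ with
$$\Cl(R)\cong G\oplus C_2^s.$$
\end{theorem}
\begin{proof}
Let $F'$ be the quartic subfield of $K$, with unit group $U'$, and let $\tau=\sigma^4$. We first check that $U/U'\cong\bZ^4$. If a positive power of $u\in U$ lies in $U'$, then $\tau(u)=\pm u$. The minus sign would make $K$ the extension of $F'$ by the square root of a unit, whereas $K/F'$ is ramified above $17$. Thus $U/U'$ is torsion-free, and its rank is $7-3=4$.

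For $j\geq1$, let $\mathrm D(2^j)$ be the progression
$$a\equiv4\pmod{17},\qquad a\equiv2^j-1\pmod{2^{j+1}}.$$
It is admissible of degree two, with $\psi=\tau$ and $d=2^j$. Theorem \ref{primitive primes} applies with $r=4$, and the maps $U\to A_P$ factor through $U/U'$. The cyclotomic unit $\xi=1+2\cos(2\pi/17)$ has conjugates $1+2\cos(2\pi i/17)$ for $1\leq i\leq8$, which are negative exactly for $i=6,7,8$. Hence its norm is $-1$, and Lemma \ref{characters} applies with $F=K$.

Choose $e\geq2$ such that $j\leq e$ for every summand $C_{\ell^j}$ of $G$. We build a separated sequence in four stages.
\begin{enumerate}
\item Take four primes from $\mathrm D(2^e)$. By Lemma \ref{characters}, the primes $P$ over them can be chosen with independent characters $\chi_P$.
\item For each summand $C_{2^j}$ of $G$, take one prime from $\mathrm D(2^j)$.
\item For each odd $\ell$ dividing $|G|$, take seven primes from $\mathrm S(\ell^e)$ for which the maps $U/U^\ell\to T_P/T_P^\ell$ are linearly independent. This is possible by Theorem \ref{nonresidue}, applied each time to a unit representing a nonzero class in the common kernel of the maps already chosen.
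\item For each summand $C_{\ell^j}$ of $G$ with $\ell$ odd, take one prime from $\mathrm S(\ell^j)$.
\end{enumerate}
Let $R$ be the intersection of the corresponding elementary orders. By Lemmas \ref{exact} and \ref{separated}, $\Cl(R)$ is the cokernel of $U\to\prod A_P$. We compute its primary parts using the following observation: if a homomorphism $U\to A\times B$ is surjective in the first coordinate, with kernel $V$ there, then its cokernel is isomorphic to the quotient of $B$ by the image of $V$.

Let $\ell$ be an odd prime dividing $|G|$, and let $G_\ell$ be the $\ell$-part of $G$. The $\ell$-part of $\prod A_P$ is $C_{\ell^e}^7\times G_\ell$. By the third stage, $U$ maps onto $C_{\ell^e}^7$, and comparing orders shows that the kernel is $U^{\ell^e}$. This has trivial image in $G_\ell$, so the $\ell$-part of $\Cl(R)$ is $G_\ell$. No other odd prime divides $|\prod A_P|$.

The $2$-part of $\prod A_P$ is $C_{2^e}^4\times G_2\times C_2^v$, where $v\leq8t$ is the number of primes taken in the last two stages. By the first stage, $U/U'\cong\bZ^4$ maps onto $C_{2^e}^4$, so the kernel in $U$ is $V=U'U^{2^e}$. This has trivial image in $G_2$. Hence the $2$-part of $\Cl(R)$ is $G_2\oplus C_2^{v'}$ for some $v'\leq v\leq s$.

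Finally, append $s-v'$ primes from $\mathrm D(2)$. The group $V$ has trivial image in each new factor $A_P\cong C_2$, so the resulting order has class group $G\oplus C_2^s$. Since the first prime can be taken arbitrarily large, there are infinitely many such orders.
\end{proof}

In Gauss's theory of quadratic forms, the subgroup of squares in the class group is the principal genus. Applying the theorem with $t=s=0$, and then to a group whose subgroup of squares is a given one, we get the following.

\begin{corollary}
Every finite abelian $2$-group is the class group of infinitely many orders in $\bQ(\cos(2\pi/17))$. Every finite abelian group is the subgroup of squares in the class group of infinitely many orders in this field.
\end{corollary}

\section{Half-Factorial Orders}

A trivial class group is not enough to make an order half-factorial. For the elementary orders of degree two, however, the results of \cite{CM} show that nothing more is needed. Following that paper, an order $R$ is \term{associated} if $\cO=R\cdot U$. We write $\rho$ for elasticity, so that an order is an HFD exactly when its elasticity is $1$.

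\begin{lemma}\label{transfer}
\cite[Theorems 3.8 and 5.9]{CM} Let $R$ be an order with radical conductor ideal. If $R$ is associated, then $\rho(R)=\rho(\cO)$. If $R$ is an HFD, then so is $R[[x]]$.
\end{lemma}

\begin{theorem}\label{hfd}
Let $K$ be $\bQ(\cos(2\pi/17))$ or $\bQ(\zeta_{32})$. Then $K$ contains infinitely many orders $R$ for which both $R$ and $R[[x]]$ are HFDs. For large $X$, the number of such orders of index at most $X$ is $\gg X/(\log X)^2$.
\end{theorem}
\begin{proof}
Use the progression $\mathrm D(4)$ for the first field and $\mathrm{II}(1)$ for the second. By Theorem \ref{primitive primes} with $r=4$ and $\theta=\frac29$, it contains $\gg X/(\log X)^2$ primes $p\leq X$ which are $X^{2/9}$-primitive. Let $P$ lie over such a prime.

The group $A_P$ is a cyclic $2$-group. Moreover $\chi_P\neq0$, by Lemma \ref{characters} in the first case and by \eqref{sign} in the second. Thus $U$ maps onto $A_P$, and hence onto $T_P$. This means that for every $\beta\in\cO\setminus P$ there is a unit $u$ with $u\beta\in\bZ+P$. Since $P\subseteq R_P$ as well, $R_P$ is an associated order of index $p$ whose conductor is the prime $P$. As $\cO$ is a principal ideal domain, Lemma \ref{transfer} completes the proof.
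\end{proof}

The proof needs four independent quotients $u/\psi(u)$. A real quadratic field supplies only one, so this argument does not reach the conjecture of \cite{coykendall} for $\bQ(\sqrt2)$.

\section{Class Groups of Small $2$-Rank}

It is reasonable to wonder whether a better choice of field or of conductors would remove the summand $C_2^s$ from Theorem \ref{class groups}. It would not. The following result applies to all orders in all number fields, and plays the role that genus theory has for quadratic orders. Class groups are written additively here.

\begin{theorem}\label{obstruction}
Let $K$ be a number field of degree $n$, and let $3^j\geq n$. Then every order $R$ in $K$ satisfies
$$\rk_3\bigl(3^j\Cl(R)\bigr)\leq n\rk_2\Cl(R)+n(n+3)+\rk_3\Cl(\cO).$$
\end{theorem}
\begin{proof}
Write $T(R)=\prod_pT_p$, with $T_p=U(\cO\otimes\bZ_p)/U(R\otimes\bZ_p)$, and let $t$ be the number of primes $p$ for which $|T_p|$ is even. Since $U$ is generated by at most $n$ elements, Lemma \ref{exact} gives
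$$t\leq\rk_2T(R)\leq\rk_2\Cl(R)+n.$$
By the structure of the unit group of a local field, $\rk_3T_p\leq n$ for $p\neq3$, and $\rk_3T_3\leq2n$.

Now let $p\geq5$, and suppose that $|T_p|$ is odd. The prime-to-$p$ part of $T_p$ is the product, over the maximal ideals $\mathfrak m$ of $R$ containing $p$, of the groups
$$\Bigl(\prod_{P\cap R=\mathfrak m}U(\cO/P)\Bigr)\Big/U(R/\mathfrak m).$$
For such a group to have odd order, there must be just one $P$ over $\mathfrak m$, and the degree $f=[\cO/P:R/\mathfrak m]$ must be odd. The group then has order $(q^f-1)/(q-1)$, where $q=|R/\mathfrak m|$. If $q\equiv-1\pmod3$, this number is prime to $3$ because $f$ is odd. If $q\equiv1\pmod3$, its $3$-part equals the $3$-part of $f$, and $f\leq n$. In either case, $3^j$ annihilates the $3$-part of $T_p$.

Only the primes $2$ and $3$ and the $t$ primes counted above can therefore contribute to the $3$-part of $3^jT(R)$. It follows that $\rk_3(3^jQ(R))\leq n(t+1)+2n$. By Lemma \ref{exact}, $\rk_3(3^j\Cl(R))\leq n(t+3)+\rk_3\Cl(\cO)$, and the bound for $t$ gives the result.
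\end{proof}

For $G=C_{3^{j+1}}^t$, we conclude that $s$ must grow linearly with $t$ if $G\oplus C_2^s$ is to be realized in a fixed field. The bound $s\geq8t$ in Theorem \ref{class groups} thus has the correct order of magnitude. We also see what a complete solution of the inverse problem would entail.

\begin{corollary}
No finite set of number fields contains orders realizing every finite abelian $3$-group as a class group. Consequently, if every finite abelian group is the class group of an order in a number field, then there are infinitely many number fields whose class number belongs to $\{1,3,9,27,\dots\}$.
\end{corollary}
\begin{proof}
Given finitely many fields, choose $j$ so that $3^j$ exceeds all of their degrees. By Theorem \ref{obstruction}, for large $t$ none of them contains an order with class group $C_{3^{j+1}}^t$. For the second statement, a field containing an order whose class group is a $3$-group has class number a power of $3$, by Lemma \ref{exact}.
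\end{proof}

The last conclusion is a weak form of the conjecture that infinitely many number fields have class number one, and as far as we know it is open. This obstruction does not apply to groups of small rank. In particular, Corollary \ref{every integer} and Theorem \ref{squarefree} leave open whether a single field contains orders realizing every finite cyclic group.

\end{document}
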